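# Convergent difference schemes of arbitrary order for isentropic gas dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the one-dimensional isentropic Euler equations we construct explicit conservative difference schemes of arbitrary order which converge, along subsequences, for all bounded initial data. Shocks and vacuum are allowed, and nothing is assumed about the numerical solution. The construction starts from a linearly dissipative high order scheme, adds a nonlinear viscosity of the same order, and falls back to the Lax–Friedrichs flux near large relative jumps. The resulting flux has a finite stencil and does not depend on the mesh size. The main step is a fully discrete cell entropy inequality which holds for an open set of entropies, uniformly up to the vacuum.

## 1 Introduction

### 1.1 Isentropic gas dynamics and its entropies

We consider on the torus $\mathbb T=\mathbb R/\mathbb Z$ the system
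$$
\partial_tU+\partial_xF(U)=0,\qquad U=(\rho,\rho u),\qquad F(U)=\Big(\rho u,\ \rho u^2+\frac{\alpha^2}{\gamma}\rho^\gamma\Big),\tag{1}
$$
where $\gamma>1$ and $\alpha=(\gamma-1)/2$. With $c:=\rho^\alpha$, the characteristic speeds are $u\pm\alpha c$. Any initial datum $U^{\rm init}$ with bounded density and velocity takes its values in a set
$$
\Sigma:=\{0\}\cup\{U:\ \rho>0,\ |u|+c\le M\},
$$
and we fix $M$ from now on. This set is compact and convex, and the speeds on it are bounded by $a:=M\max(1,\alpha)$.

Let $\pi$ be the probability measure on $(-1,1)$ with density proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. Every smooth $\psi:\mathbb R\to\mathbb R$ generates a *weak entropy pair*
$$
\eta_\psi=\rho\int\psi(u+sc)\,\mathrm d\pi(s),\qquad q_\psi=\rho\int(u+\alpha sc)\,\psi(u+sc)\,\mathrm d\pi(s).
$$
By Lions, Perthame and Tadmor [19], one has $q_\psi'=\eta_\psi'F'$, and $\eta_\psi$ is convex whenever $\psi$ is. The pair is continuous on $\Sigma$, and $\eta_\psi'$ is bounded there. Affine functions $\psi$ give back the equations (1). The choice $\psi(v)=v^2/2$ gives the energy $E$, which is strictly convex on $\Sigma$.

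**Definition 1.** A weak solution $U$ of (1) with values in $\Sigma$ *dissipates* $\eta_\psi$ if
$$
\int_0^\infty\!\!\int_{\mathbb T}\big(\eta_\psi(U)\,\partial_t\varphi+q_\psi(U)\,\partial_x\varphi\big)+\int_{\mathbb T}\eta_\psi(U^{\rm init})\,\varphi(0,\cdot)\ge0
$$
for all non-negative test functions $\varphi$. It is an *entropy solution* if this holds for all convex $\psi$.

We use the grid $x_j=jh$, $t_n=n\lambda h$, with $1/h\in\mathbb N$ and a fixed ratio $\lambda\le1/(2a)$. We write $\tau V_j=V_{j+1}$ and $\Delta=\tau-1$. An explicit conservative scheme has the form
$$
U_j^{n+1}=U_j^n-\lambda(\mathcal F_j-\mathcal F_{j-1}),\tag{2}
$$
where the flux $\mathcal F_j$ between the cells $j$ and $j+1$ is a function of finitely many values $U_i^n$. This paper answers the following question affirmatively.

**Main question.** *Given $k$, is there a scheme (2) of order $k$ whose approximations converge strongly to a weak solution of (1) for all bounded data?*

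**Convergence results.** For large data, the available compactness comes from the method of DiPerna [6], extended to all $\gamma>1$ in [2, 18, 19]. It gives the convergence of first order schemes, such as those of Lax–Friedrichs and Godunov [2, 3, 5] and flux vector splittings [1]. The closest result to ours is by Chen and Liu [4], who treat a modified MUSCL scheme of second order.

Convergent methods of arbitrary order are known for scalar laws, see for instance [11, 28]. The spectral viscosity method has been analysed for $2\times2$ systems under an assumed uniform bound [26]. For general systems, high order schemes are known to converge only to measure-valued or dissipative solutions, again under assumptions on the numerical solution [7, 20]. We know of no unconditional convergence theorem for (1) beyond second order.

**Entropy stable schemes.** A discrete inequality for one chosen entropy can be achieved at any order, by semi-discrete schemes [8], implicit schemes [16] or a relaxation of the time step [24]. Invariant regions can be enforced by convex limiting [9]. Compensated compactness needs more, namely a bound on the production of every weak entropy.

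At first order this bound follows from a quadratic estimate on the jumps $\Delta U_j$. A high order scheme dissipates too little to give that estimate. Nor can one simply impose all convex entropy inequalities, since for scalar laws this already restricts the usual schemes to first order [23].

We observe that inequalities for an *open set* of entropies suffice, and we prove that they are compatible with any order of accuracy.

The components of our scheme are classical. The blending of two fluxes is due to Harten and Zwas [10], and the separate nonlinear smoothing step to Lapidus [14]. Majda and Osher [21] used a nonlinear viscosity to enforce the entropy condition for the Lax–Wendroff scheme, and our argument extends their idea to arbitrary order. High order dissipation also appears in Tadmor's super viscosity method [27].

**Plan.** Subsections 1.2 and 1.3 describe the scheme, and Subsection 1.4 states the results. Section 2 estimates the entropy production of the high order flux. Section 3 treats the full scheme. Appendix A checks our assumptions for standard fluxes.

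### 1.2 The high order flux

Near the vacuum, oscillations have to be measured on the scale of the local state. For a non-vacuum state $U$ we set
$$
T_U:=\rho\begin{pmatrix}1&0\\u&c\end{pmatrix},\qquad\omega(U):=\rho^\gamma,\qquad\mathbf e:=(1,0).
$$
The matrices $T_U$ express the Galilean and scaling invariance of (1):
$$
T_U\mathbf e=U,\qquad T_{T_UW}=T_UT_W,\qquad F(T_UW)=T_U\big(uW+cF(W)\big).\tag{3}
$$
Define $\psi_U$ by $\psi_U''=\psi''(u+c\,\cdot)$ and $\psi_U(0)=\psi_U'(0)=0$. Up to the pair generated by an affine function, we have
$$
\eta_\psi(T_UW)=\omega(U)\,\eta_{\psi_U}(W),\qquad q_\psi(T_UW)=\omega(U)\,\big(u\,\eta_{\psi_U}+c\,q_{\psi_U}\big)(W).\tag{4}
$$

**Definition 2.** A function $f(V_0,\dots,V_n)$ is *tame* if there is a fixed neighbourhood of $(\mathbf e,\dots,\mathbf e)$ on which the functions
$$
(W_0,\dots,W_n)\mapsto f(T_UW_0,\dots,T_UW_n),\qquad U\in\Sigma\setminus\{0\},
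$$
form a bounded family in every space $\mathscr C^i$.

For a flux $F^H$ we write $(S^HV)_j:=V_j-\lambda(F^H_j-F^H_{j-1})$.

**Definition 3.** Let $k=2m-1$ with $m\ge2$. Let $F^H$ be a flux with finite stencil, smooth near constant non-vacuum sequences and equal to $F$ on them. It is *admissible of order $k$* if the following hold.

- **(A1)** *Regularity:* $T_{V_j}^{-1}F^H_j$ is tame.
- **(A2)** *Accuracy:* every smooth non-vacuum solution $\bar U$ of (1) satisfies
$$
(S^H\bar U(t,\cdot))_j=\bar U(t+\lambda h,x_j)+O(h^{k+1}),
$$
uniformly on compact time intervals.
- **(A3)** *Dissipativity:* the linearisation of $S^H$ at a constant state $U$ is $g(\tau,F'(U))$, where $g(z,s)$ is a real polynomial in $z,z^{-1},s$. For some $c_0>0$,
$$
c_0\,\xi^{2m}\le1-|g(e^{i\xi},s)|^2\le c_0^{-1}\xi^{2m},\qquad|\xi|\le\pi,\quad|s|\le a.
$$

Condition (A3) is dissipativity in the sense of Kreiss [13]. No nonlinear stability is required of $F^H$.

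Our guiding example is the upwind-biased difference of order $k$ with Lax–Friedrichs splitting and an explicit Runge–Kutta method. It is admissible for small $\lambda$. For $\gamma\le5$, so is the fifth order WENO scheme with a fixed regularisation parameter (see Appendix A).

### 1.3 The self-adjusting scheme

The scheme has two parameters, $\delta\in(0,1)$ and $N\in\mathbb N$. Given values $U_j\in\Sigma$, let $d_j:=\min(c_j,\,M-|u_j|-c_j)$, with $d_j=0$ at the vacuum. This number measures the distance to the boundary of $\Sigma$. We define the sensor
$$
\sigma_j:=\frac{|\Delta u_j|+|\Delta c_j|}{\min(d_j,d_{j+1})},
$$
with $\sigma_j=\infty$ if the denominator vanishes. Let $n_j\le\infty$ be the distance from $j$ to the set $\{i:\sigma_i\ge\delta\}$, and put
$$
\theta_j:=\begin{cases}1&\text{if }n_j\le3N,\\(\sigma_j/\delta)^{k-1}&\text{otherwise,}\end{cases}\qquad\chi_j:=\min\Big(1,\Big(\frac{n_j}N-1\Big)_+\Big).
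$$

One time step $U\mapsto U^+$ consists of the smoothing
$$
V_j:=U_j+\tfrac14\big(\theta_j\Delta U_j-\theta_{j-1}\Delta U_{j-1}\big),\tag{5}
$$
followed by the transport
$$
U_j^+:=V_j-\lambda(\hat F_j-\hat F_{j-1}),\qquad\hat F_j:=F^L_j+\chi_j(F_j^H-F_j^L).\tag{6}
$$
Both fluxes are evaluated on $V$, and $F^L_j:=\frac12(F(V_j)+F(V_{j+1}))-\frac a2\Delta V_j$. The flux $F^H_j$ is evaluated only where $\chi_j>0$. Together, (5) and (6) have the form (2), with a flux in which $h$ does not appear.

The smoothing supplies the dissipation that will absorb all errors. We set
$$
J_j:=E(U_j)+E(U_{j+1})-2E\Big(\frac{U_j+U_{j+1}}2\Big),\qquad D_j:=\theta_jJ_j.
$$

**Proposition 4.** *The values $V_j$ belong to $\Sigma$. If $\psi''\ge1/K$ and $\eta_j:=\eta_\psi(U_j)$, then*
$$
\eta_\psi(V_j)\le\eta_j+\tfrac14\big(\theta_j\Delta\eta_j-\theta_{j-1}\Delta\eta_{j-1}\big)-\frac{D_j}{4K}.
$$

*Proof.* The state $V_j$ is a convex combination of $U_j$ and the two adjacent midpoints, which have the weights $\theta_j/2$ and $\theta_{j-1}/2$. Since $\eta_\psi-E/K$ is convex, the value of $\eta_\psi$ at the midpoint of $U_j$ and $U_{j+1}$ is at most $\frac12(\eta_j+\eta_{j+1})-J_j/(2K)$. Jensen's inequality gives the claim. ∎

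### 1.4 Results

We fix an admissible flux of order $k$. Two integers $r$ and $i_0$, depending only on this flux, will be determined in Section 2. For $K\ge2$, let $\Psi_K$ be the set of smooth functions on $\mathbb R$ with $\psi''\ge1/K$ and $|\psi^{(i)}|\le K$ for $2\le i\le i_0$.

The first result concerns a single time step.

**Theorem 5.** *For every $K\ge2$ there exist $N_K$ and $\delta_K>0$ such that, for $N\ge N_K$ and $\delta\le\delta_K$, the scheme (5)–(6) is well defined on sequences in $\Sigma$ and has the following properties.*

- Invariant region: *$U_j^+\in\Sigma$.*
- Entropy inequality: *for every $\psi\in\Psi_K$ there is a flux $G_j$ with finite stencil such that*
$$
\eta_\psi(U_j^+)-\eta_\psi(U_j)+\lambda(G_j-G_{j-1})\le-\frac{D_j}{8K}.\tag{7}
$$
- Consistency: *there is a bounded function $\varpi$ with $\varpi(0)=\varpi(0^+)=0$, depending on $\psi$ but not on $N$ or $\delta$, such that*
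$$
|\mathcal F_j-F(U_j)|+|G_j-q_\psi(U_j)|\le\varpi\Big(\max_{|i-j|\le r+2}|\Delta U_i|\Big).\tag{8}
$$

Let $U^h$ be equal to $U^n_j$ on $[t_n,t_{n+1})\times[x_j,x_{j+1})$. The initial values may be any $U_j^0\in\Sigma$ with $U^h(0,\cdot)\to U^{\rm init}$ in $\mathrm L^1(\mathbb T)$, for instance the cell averages.

**Theorem 6.** *Let $\gamma>1$ and let $U^{\rm init}:\mathbb T\to\Sigma$ be measurable. Fix $N\ge N_2$ and $\delta\le\delta_2$. Then every sequence $h\to0$ has a subsequence along which $U^h$ converges almost everywhere to a global weak solution of (1) with datum $U^{\rm init}$. This solution dissipates the energy.*

*The same holds if the parameters vary with $h$ within this range. If $N\to\infty$ and $\delta\to0$, however slowly, the limit is an entropy solution.*

The modifications preserve the accuracy of $F^H$.

**Theorem 7.** *Let $\bar U$ be a smooth solution of (1) on $[0,T]\times\mathbb T$ with values in the interior of $\Sigma$, and let $U_j^0=\bar U(0,x_j)$. There exist $C$ and $h_0>0$ such that, for $h\le h_0$, $N\ge N_2$ and $h^{1/5}\le\delta\le\delta_2$,*
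$$
\max_{t_n\le T}\Big(h\sum_j|U_j^n-\bar U(t_n,x_j)|^2\Big)^{1/2}\le C\,\delta^{1-k}h^k .
$$

With fixed parameters the error is thus $O(h^k)$. All the entropy inequalities are obtained in the limit at the cost of a factor that grows arbitrarily slowly.

**Remark 8.** The theorems concern the scheme (5)–(6), and we make no claim about $S^H$ on its own. The thresholds $N_K$ and $\delta_K$ are not computed. As for first order schemes, the convergence is along subsequences, because the proof uses no uniqueness theorem for (1).

## 2 Entropy production of the high order flux

For a sequence $V$ of non-vacuum states we write
$$
\omega_j:=\omega(V_j),\qquad X_{l,j}:=T_{V_j}^{-1}\Delta^lV_j\quad(l\ge1),\qquad o_j:=\max_{|i-j|\le r}|X_{1,i}|.
$$
We drop the index $j$ when possible. This section proves the following estimate.

**Proposition 9.** *For every $K\ge2$ there exist $C$ and $o_*>0$ with the following property. For $\psi\in\Psi_K$ and $(\eta,q)=(\eta_\psi,q_\psi)$, there is a flux*
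$$
G_j^H=q(V_j)+\eta'(V_j)\big(F_j^H-F(V_j)\big)+\Phi_j,
$$
*depending on the $V_i$ with $|i-j|<r$, such that, whenever $V$ has values in $\Sigma$ and $o_j\le o_*$,*
$$
\eta((S^HV)_j)-\eta(V_j)+\lambda(G^H_j-G^H_{j-1})\le C\omega_jo_j^{2m},\qquad|\Phi_j|+|\Phi_{j-1}|\le C\omega_jo_j^2 .
$$

### 2.1 Reminder on quadratic difference forms

A *difference form* is a quadratic form $Q(Y)_j$ in $Y_j,\dots,Y_{j+n}$ whose coefficients do not depend on $j$. The sequence $Y$ may be vector-valued. The following facts belong to classical linear stability theory, cf. [13, 15]. We include the short proofs.

**Lemma 10.**

1. *If $\sum_jQ(Y)_j=0$ for all finitely supported $Y$, then $Q=\Delta\Phi$ for a difference form $\Phi$ which depends linearly on $Q$.*
2. *There are positive definite difference forms $B_s$, smooth in $s\in[-a,a]$, such that*
$$
\sum_j|Z_j|^2-\sum_j|g(\tau,s)Z_j|^2=\sum_jB_s(\Delta^mZ)_j
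$$
*for all finitely supported real sequences $Z$.*
3. *If $Z$ and $s_j\in[-a,a]$ are periodic and $|\Delta s_j|\le\epsilon$, then the sums over one period satisfy*
$$
\sum_j|g(\tau,s_j)Z_j|^2\le(1+C\epsilon)\sum_j|Z_j|^2 .
$$

*Proof.* Each monomial differs from its translates by an exact difference. This reduces $Q$ linearly to $\sum_{l\ge0}Y_j\cdot C_lY_{j+l}$ with $C_0$ symmetric. Testing with sequences supported at one or two points gives $C_l=0$, which proves (1).

By (A3), the function
$$
b_s(\xi):=\frac{1-|g(e^{i\xi},s)|^2}{|e^{i\xi}-1|^{2m}}
$$
is a positive even trigonometric polynomial, of degree at most some $n$, and is smooth in $s$. Fix $s$ and $0<\kappa<\min b_s$. The Fejér–Riesz theorem gives $b_s-\kappa=|p(e^{i\xi})|^2$ for a real polynomial $p$ of degree at most $n$. Hence
$$
|p(\tau)Y_j|^2+\frac\kappa{n+1}\sum_{i=0}^nY_{j+i}^2
$$
is positive definite with symbol $b_s$. The map from forms to symbols is linear and onto, so this choice extends smoothly to nearby values of $s$. A partition of unity and Plancherel's theorem give (2).

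By (1) and (2), we have $|g(\tau,s)Z_j|^2-|Z_j|^2\le\Delta\Phi_s(Z)_j$ with $\Phi_s$ smooth in $s$. Taking $s=s_j$ and summing by parts gives (3). ∎

### 2.2 Proof of Proposition 9

By (3), tame functions form an algebra which is stable under shifts. It contains $u$, $c$, the ratios $\omega_{j+1}/\omega_j$ and the components of the $X_l$. A tame function of $V_j,\dots,V_{j+n}$ can be expressed through $V_j,X_1,\dots,X_n$. Its Taylor expansion in the variables $X_l$ then has tame coefficients and remainders.

We give the components of $X_l$ the *weight* $l$. Let $\mathcal I_{\nu,w}$ consist of the finite sums, with tame coefficients, of monomials in the $X_l$ of degree at least $\nu$ and weight at least $w$. From $V_{j+1}=T_{V_j}(\mathbf e+X_1)$ we obtain
$$
\tau X_l=T_{\mathbf e+X_1}^{-1}(X_l+X_{l+1}),\qquad\tau\omega=\omega\cdot\omega(\mathbf e+X_1).\tag{9}
$$
Moreover, $\Delta f\in\mathcal I_{1,1}$ for every tame $f$. Thus $\Delta$ maps $\omega\,\mathcal I_{\nu,w}$ into $\omega\,\mathcal I_{\nu,w+1}$.

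We write $A\simeq B$ if $A=B+\Delta\Phi$, where $\Phi$ has finite stencil and $|\Phi|\le C\omega\max_i|X_{1,i}|^2$, the maximum being over that stencil. We write $A\preceq B$ if instead $A\le B+\Delta\Phi$. Set
$$
P:=\eta(S^HV)-\eta(V)+\lambda(G^0_j-G^0_{j-1}),\qquad G^0_j:=q(V_j)+\eta'(V_j)\big(F^H_j-F(V_j)\big).
$$
The proposition amounts to $P\preceq C\omega|X_1|^{2m}$ for small $o$.

The proof uses finitely many shifts and finitely many derivatives of $\psi$. We take $r$ and $i_0$ large enough to cover them. All constants are then uniform for $\psi\in\Psi_K$.

The expression $P$ vanishes when $\psi$ is affine. Hence (4) and (A1) show that $P/\omega$ is tame. Since $q'=\eta'F'$, it vanishes to second order on constant sequences. After shifting its stencil, we may therefore assume that $P\in\omega\,\mathcal I_{2,2}$.

**Step 1: accuracy removes all weights below $2m$.** Let $V_j=V(x_j)$ for a smooth periodic non-vacuum profile $V$. The smooth solution starting from $V$ conserves $\int\eta$, and Riemann sums of smooth periodic functions are accurate to all orders. So (A2) gives
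$$
\sum_jP_j=\sum_j\big(\eta((S^HV)_j)-\eta(V_j)\big)=O(h^{2m-1}).\tag{10}
$$

Suppose that $P$ has been reduced, modulo $\simeq$, to an element of $\omega\,\mathcal I_{2,w}$ with $2\le w<2m$. Let $L$ be the part of weight $w$ in its Taylor expansion. We read $L$ as a differential polynomial by replacing $\Delta^lV$ with $V^{(l)}$. Since $\sum_jP_j=h^{w-1}\int L+O(h^w)$, equation (10) forces $\int L=0$ for all profiles.

A null Lagrangian is a total derivative [17], but we need an explicit primitive. Put $L_l:=\partial L/\partial V^{(l)}$. The Euler–Lagrange expression $\sum_{l\ge0}(-\partial_x)^lL_l$ vanishes, so that
$$
H:=\sum_{l\ge1}\sum_{i=0}^{l-1}V^{(l-i)}\cdot(-\partial_x)^iL_l-L
$$
satisfies $\partial_xH=0$ along every profile. Any jet can be joined to a locally constant profile, where $H=0$. Hence $H$ vanishes identically. We move the derivatives off $L_l$ and use $\sum_ll\,V^{(l)}\cdot L_l=wL$ to find
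$$
(w-1)L=\partial_x\phi,\qquad\phi:=\sum_{l\ge2}\sum_{i=1}^{l-1}(l-i)\,V^{(l-i)}\cdot(-\partial_x)^{i-1}L_l .
$$

The polynomial $\phi$ has weight $w-1$, and all its terms have degree at least two. Its formula commutes with the constant substitutions $V=T_UW$, so that $\phi/\omega$ has tame coefficients. Replacing derivatives by differences again, we get
$$
(w-1)L-\Delta\phi\in\omega\,\mathcal I_{2,w+1}.
$$
By induction on $w$, we may assume that $P\in\omega\,\mathcal I_{2,2m}$.

**Step 2: summation by parts.** For $1\le v\le m$, let $\mathcal A_v$ consist of the sums of terms $f\cdot X_l$ with $f\in\mathcal I_{1,v}$ and $l\ge2m-v$. A monomial of $\mathcal I_{2,2m}$ either belongs to some $\mathcal A_v$ or involves only orders $l<m$.

For $v<m$ and a term $f\cdot X_l$ of $\mathcal A_v$, the rules (9) give
$$
\Delta(\omega f\cdot X_{l-1})-\omega f\cdot X_l\in\omega\,\mathcal A_{v+1}.
$$
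Modulo $\simeq$, all such terms can therefore be moved into $\mathcal A_m$.

We now separate the quadratic part and write $P\simeq\omega(Q+R)$. Here $Q$ is a quadratic form in the $X_l$ with $l\ge m$, whose coefficients are tame functions of $V_j$. The remainder $R$ has degree at least three. To estimate it, set
$$
y_l:=|X_l|^{1/l},\qquad A_l:=\omega\,y_l^{2m},\qquad1\le l\le m .
$$
Let $\mathsf S_m$ be the sum of the translates of $A_m$ over the stencil. Let $\mathsf S_<$ be the corresponding sum for $A_1+\dots+A_{m-1}$.

For $l\ge m$ we have $\omega|X_l|^2\le C\mathsf S_m$. A monomial of weight at least $w$ in the orders $l<m$ is bounded by $C(\mathsf S_</\omega)^{w/(2m)}$. Consequently
$$
\omega|R|\le C\big(o\,\mathsf S_m+(\mathsf S_m\mathsf S_<)^{1/2}+\mathsf S_<\big).
$$
Each translate of $A_l$ is equivalent to $A_l$. Hence, for every $\epsilon>0$ and sufficiently small $o$,
$$
\omega R\preceq\epsilon A_m+C_\epsilon(A_1+\dots+A_{m-1}).\tag{11}
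$$

**Step 3: the quadratic part is dissipative.** Fix $U\in\Sigma\setminus\{0\}$. For $Z\in\mathbb R^2$ let $Z^\pm:=Z^{(2)}\pm\alpha Z^{(1)}$. By (3), these coordinates diagonalise $T_U^{-1}F'(U)T_U$, with the distinct eigenvalues $s_\pm=u\pm\alpha c$. Since $\eta''F'$ is symmetric,
$$
\eta''(U)(T_UZ,T_UZ)=\omega(U)\sum_\pm\beta^\pm(U)\,(Z^\pm)^2 .
$$
The coefficients $\beta^\pm$ are tame. They equal $1/2$ for the energy, so that $\beta^\pm\ge1/(2K)$.

Let $Q_U$ denote $Q$ with its coefficients frozen at $U$. It is a difference form in $Y=T_U^{-1}\Delta^mV$. Take $V=U+\epsilon T_UZ$ with $Z$ finitely supported, and compare the terms of order $\epsilon^2$ in $\sum_jP_j$. The quadratic part of $S^H$ does not contribute, because $S^H$ is conservative. With $Y=\Delta^mZ$, Lemma 10(2) gives
$$
\sum_jQ_U(Y)_j=-\frac12\sum_\pm\beta^\pm(U)\sum_jB_{s_\pm}(Y^\pm)_j .
$$
Such sequences $Y$ are dense in $\ell^2$, so the identity holds for all finitely supported $Y$. By Lemma 10(1),
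$$
Q_U(Y)=-\frac12\sum_\pm\beta^\pm(U)B_{s_\pm}(Y^\pm)+\Delta\Phi_U(Y).
$$

We apply this at $U=V_j$. Passing from $U=V_j$ to $U=V_{j+1}$ changes the coefficients of $\Phi_U$ by $O(o)$. By (9), it changes $\omega$ and the frame by relative amounts $O(o)$. The resulting error is at most $Co\,\mathsf S_m$. For small $o$ we thus have $\omega Q\preceq-2\kappa A_m$, with $\kappa>0$ depending only on $K$. Together with (11), this gives
$$
P\preceq-\kappa A_m+C(A_1+\dots+A_{m-1}).\tag{12}
$$

**Step 4: interpolation.** The intermediate orders are removed by a discrete version of the usual proof of the Gagliardo–Nirenberg inequality. For $2\le l\le m-1$, set
$$
p:=2m/l>2,\qquad\Theta:=\omega\,|X_l|^{p-2}X_l\cdot X_{l-1}.
$$
Using (9), we find
$$
|\Delta\Theta-A_l|\le C\omega\,\big(|X_l|+|X_{l+1}|\big)^{p-2}\big(|X_{l+1}|+|X_1||X_l|\big)\big(|X_{l-1}|+|X_l|\big).
$$
With $y:=\max(y_l,y_{l+1})$, the right-hand side is at most
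$$
C\omega\,y^{2m-l}\,(y+y_1)\,(y_{l-1}^{\,l-1}+y^l).
$$
We have $y+y_1\le Co^{1/m}$. Young's inequality therefore gives, for every $\epsilon>0$ and small $o$,
$$
A_l\preceq\epsilon A_{l+1}+C_\epsilon(A_{l-1}+A_1).
$$

An induction on $l$ improves this to $A_l\preceq\epsilon A_{l+1}+C_\epsilon A_1$: one inserts the inequality for $A_{l-1}$ with a much smaller $\epsilon$ and absorbs the term in $A_l$. It follows that
$$
A_1+\dots+A_{m-1}\preceq\epsilon A_m+C_\epsilon A_1 .
$$
Then (12) yields $P\preceq CA_1$, which is the claim. ∎

## 3 The full scheme

### 3.1 Proof of Theorem 5

We first recall the properties of the Lax–Friedrichs step $S^L$ associated with $F^L$. The Riemann problem for (1) with states in $\Sigma$ has a self-similar entropy solution with values in $\Sigma$ and wave speeds at most $a$, see [3, 19]. For the states $V_j,V_{j+1}$, its average over $|x|\le at$ is
$$
\bar V_j=\tfrac12(V_j+V_{j+1})-\tfrac1{2a}\Delta F(V)_j .
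$$
Hence $\bar V_j\in\Sigma$, and for convex $\psi$,
$$
\eta(\bar V_j)\le\tfrac12\big(\eta(V_j)+\eta(V_{j+1})\big)-\tfrac1{2a}\Delta q(V)_j .
$$
Since $(S^LV)_j=(1-2\lambda a)V_j+\lambda a(\bar V_j+\bar V_{j-1})$, we obtain $(S^LV)_j\in\Sigma$ and
$$
\eta((S^LV)_j)-\eta(V_j)+\lambda(G^L_j-G^L_{j-1})\le0,\tag{13}
$$
where $G_j^L:=\frac12(q(V_j)+q(V_{j+1}))-\frac a2\Delta\eta(V)_j$.

We take $N\ge r+3$ and call the cell $j$ *regular* if $\chi_j+\chi_{j-1}>0$. For a regular cell we have $n_j\ge N$, and so $\sigma_i<\delta$ for $|i-j|\le r+2$. At every other cell, $U_j^+=(S^LV)_j$. The constants below do not depend on $N$ or $\delta$.

**Invariant region.** Only regular cells need an argument. Since $|\Delta d_i|\le|\Delta u_i|+|\Delta c_i|$, we have $d_i\le2d_j$ for $|i-j|\le r+2$ once $\delta$ is small. For these indices,
$$
|T_{U_j}^{-1}U_i-\mathbf e|\le C\delta\,d_j/c_j\le C\delta .
$$
By convexity, the same bound holds for the $V_i$ with $|i-j|\le r+1$. Thus $F^H_j$ and $F^H_{j-1}$ are defined. By (3) and (A1), the bound also holds for $U_j^+$. This means that
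$$
|u_j^+-u_j|+|c_j^+-c_j|\le C\delta\,d_j .
$$
For $C\delta<1$ we conclude that $U_j^+\in\Sigma$.

**Entropy inequality.** Set $\hat G_j:=G^L_j+\chi_j(G^H_j-G^L_j)$ and
$$
\Pi_j:=\eta(U_j^+)-\eta(V_j)+\lambda(\hat G_j-\hat G_{j-1}).
$$
If $j$ is not regular, then $\Pi_j\le0$ by (13). Let $j$ be regular, and put $\epsilon_j:=\chi_j-\chi_{j-1}$. We have
$$
U_j^+=(1-\chi_j)(S^LV)_j+\chi_j(S^HV)_j-\lambda\epsilon_j(F^H-F^L)_{j-1},
$$
$$
\hat G_j-\hat G_{j-1}=(1-\chi_j)(G^L_j-G^L_{j-1})+\chi_j(G^H_j-G^H_{j-1})+\epsilon_j(G^H-G^L)_{j-1}.
$$
By (4), the last term of $U_j^+$ changes $\eta$ by
$$
-\lambda\epsilon_j\,\eta'(V_j)(F^H-F^L)_{j-1}+O\big(|\epsilon_j|\,\omega_jo_j^2\big).
$$
The identity $q'=\eta'F'$, together with (4) and the bound on $\Phi$, gives
$$
(G^H-G^L)_{j-1}=\eta'(V_j)(F^H-F^L)_{j-1}+O(\omega_jo_j^2).
$$
The first order terms in $\Pi_j$ therefore cancel. Convexity of $\eta$, inequality (13) and Proposition 9 yield
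$$
\Pi_j\le C\omega_jo_j^{2m}+C|\epsilon_j|\,\omega_jo_j^2 .\tag{14}
$$

We compare this with the dissipation of the smoothing step. For $|i-j|\le r+1$, let $z_i:=|T_{U_i}^{-1}\Delta U_i|$. Then
$$
o_j\le C\max_iz_i,\qquad z_i\le C\sigma_i,\qquad\omega_jz_i^2\le CJ_i,\qquad\theta_i\ge(\sigma_i/\delta)^{2m-2}.
$$
Moreover, $|\epsilon_j|\le1/N$. If $\epsilon_j\ne0$, then $n_j\le2N$, so that $\theta_i=1$ for all these $i$. Hence (14) gives
$$
\Pi_j\le C\big(\delta^{k-1}+N^{-1}\big)\sum_{|i-j|\le r+1}D_i,\tag{15}
$$
and this bound now holds at every cell.

The sum in (15) equals $(2r+3)D_j+\Lambda_j-\Lambda_{j-1}$, where $\Lambda_j$ is a fixed linear combination of the $D_i$ with $|i-j|\le r+1$. We choose $N_K$ and $\delta_K$ so that
$$
C(2r+3)\big(\delta_K^{k-1}+N_K^{-1}\big)\le\frac1{8K}.
$$
Adding the inequality of Proposition 4 gives (7), with
$$
\lambda G_j:=\lambda\hat G_j-\tfrac14\theta_j\Delta\eta(U)_j-C\big(\delta^{k-1}+N^{-1}\big)\Lambda_j .
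$$

**Consistency.** The functions $F$, $\eta$, $q$ and $E$ are uniformly continuous on $\Sigma$, and $\theta_j,\chi_j\in[0,1]$. This handles every term in (8) except those involving the high order flux. If $\chi_j>0$, then
$$
|F_j^H-F(V_j)|+|G_j^H-q(V_j)|\le C\rho_jo_j\le C\min\Big(\rho_j,\ \rho_j^{-\alpha}\max_{|i-j|\le r+1}|\Delta U_i|\Big).
$$
The last expression is at most $C\max_i|\Delta U_i|^{1/(1+\alpha)}$, which proves (8). ∎

### 3.2 From the scheme to the Euler equations

We use the following compactness theorem, obtained for the successive ranges of $\gamma$ in [6, 2, 19, 18].

**Theorem 11.** *Let $\gamma>1$ and let $U^h:(0,\infty)\times\mathbb T\to\Sigma$ be a sequence of measurable functions. Suppose that, for every smooth $\psi$, the sequence*
$$
\partial_t\eta_\psi(U^h)+\partial_xq_\psi(U^h)\tag{16}
$$
*is relatively compact in $\mathrm H^{-1}_{\rm loc}$. Then a subsequence of $U^h$ converges almost everywhere.*

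*Proof of Theorem 6.* The energy is generated by an element of $\Psi_2$. Summing (7) gives
$$
h\sum_{n,j}D_j^n\le16\max_\Sigma E .
$$
Fix $\epsilon>0$ and suppose that $|\Delta U_j|\ge\epsilon$. Then $J_j$ is bounded from below, by strict convexity and compactness. The same is true of $\theta_j\ge\min(1,\sigma_j)^{k-1}$. Hence the space-time cells where $|\Delta U_j^n|\ge\epsilon$ have total area at most $C_\epsilon h$.

It follows from (2) and (8) that, for $\psi\in\Psi_2$, the piecewise constant functions with the values
$$
U_j^{n+1}-U_j^n,\qquad\Delta U_j^n,\qquad\mathcal F_j^n-F(U_j^n),\qquad G_j^n-q_\psi(U_j^n)\tag{17}
$$
tend to zero in $\mathrm L^2((0,T)\times\mathbb T)$ for every $T$.

On each space-time cell, let $\eta^h$ interpolate linearly in $t$ between $\eta_\psi(U_j^n)$ and $\eta_\psi(U_j^{n+1})$. Let $q^h$ interpolate linearly in $x$ between $G^n_{j-1}$ and $G_j^n$. Then (7) gives
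$$
\partial_t\eta^h+\partial_xq^h\le0 .\tag{18}
$$
These distributions have a sign and are bounded in $\mathrm W^{-1,\infty}$. By Murat's lemma [22], they are relatively compact in $\mathrm H^{-1}_{\rm loc}$. By (17), the differences $\eta^h-\eta_\psi(U^h)$ and $q^h-q_\psi(U^h)$ tend to zero in $\mathrm L^2_{\rm loc}$. Hence (16) is relatively compact for every $\psi\in\Psi_2$.

Now let $\psi$ be any smooth function. Only its values on $[-M,M]$ matter, so we may assume that it has compact support. Both $v^2/2$ and $v^2/2+\epsilon\psi$ belong to $\Psi_2$ for small $\epsilon$. By linearity, (16) is relatively compact for $\psi$ as well. Theorem 11 thus provides a subsequence converging almost everywhere to some $U$ with values in $\Sigma$.

We test (2) and (18) against smooth functions and use (17). This shows that $U$ is a weak solution with datum $U^{\rm init}$ which dissipates $\eta_\psi$ for all $\psi\in\Psi_2$. All the estimates were uniform in $N\ge N_2$ and $\delta\le\delta_2$.

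Suppose finally that $N\to\infty$ and $\delta\to0$. Then, for each $K$, (18) holds for $\psi\in\Psi_K$ once $h$ is small. A smooth convex $\psi$ can be modified outside $[-M,M]$ so that it stays convex and $\psi''$ has compact support. For every $\epsilon>0$, the function $\psi+\epsilon v^2$ then belongs to some $\Psi_K$. Letting $\epsilon\to0$ shows that $U$ is an entropy solution. ∎

### 3.3 Error estimate for smooth solutions

The argument follows the approach of Strang [25].

*Proof of Theorem 7.* Put $\bar U_j^n:=\bar U(t_n,x_j)$ and $Z_j^n:=U_j^n-\bar U_j^n$. Let $\ell^\pm$ be smooth left eigenvectors of $F'$, with eigenvalues $s_\pm$. We set
$$
\zeta^{\pm,n}_j:=\ell^\pm(\bar U_j^n)Z_j^n,\qquad e_n^2:=h\sum_{j,\pm}|\zeta_j^{\pm,n}|^2 .
$$
The quantity $e_n$ is equivalent to the discrete $\mathrm L^2$ norm of $Z^n$.

Assume that $\max_j|Z_j^n|\le h^2$ at some step $n$. Then $\Delta U_j^n=O(h)$ and $\Delta^2U^n_j=O(h^2)$, and the $d_j$ are bounded from below. Hence $\sigma_j=O(h)$ and $\Delta\sigma_j=O(h^2)$. For small $h$, no sensor reaches $\delta$. Therefore $\chi\equiv1$ and
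$$
V_j-U_j^n=\tfrac14\delta^{1-k}\big(\sigma_j^{k-1}\Delta U_j^n-\sigma_{j-1}^{k-1}\Delta U_{j-1}^n\big)=O\big(\delta^{1-k}h^{k+1}\big).
$$

We use (A2) and linearise $S^H$ at the constant state $\bar U_j^n$. This gives
$$
\zeta_j^{\pm,n+1}=g\big(\tau,s_\pm(\bar U_j^n)\big)\zeta_j^{\pm,n}+O\Big(h\sum_{|i-j|\le r}|Z_i^n|\Big)+O\big(\delta^{1-k}h^{k+1}\big).
$$
By Lemma 10(3),
$$
e_{n+1}\le(1+Ch)\,e_n+C\delta^{1-k}h^{k+1}.
$$

Since $e_0=0$, we have $e_{n+1}\le C\delta^{1-k}h^k$ as long as the assumption holds up to step $n$ and $t_{n+1}\le T$. For $k\ge3$ and $\delta\ge h^{1/5}$, this implies
$$
\max_j|Z_j^{n+1}|\le C\delta^{1-k}h^{k-1/2}\le Ch^{21/10},
$$
which is at most $h^2$ for small $h$. The assumption therefore propagates up to time $T$, and the estimate follows. ∎

## Appendix A. Admissible fluxes

Let $\mathsf D$ be the centred difference approximating $h\partial_x$ with order $2m$, and let $\mu>0$. There is a consistent flux $\tilde F$, linear in the values $V_i$ and $F(V_i)$, such that
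$$
\tilde F_j-\tilde F_{j-1}=\mathsf DF(V)_j+\mu\,(2-\tau-\tau^{-1})^mV_j .
$$
For $\mu=a\,m!\,(m-1)!/(2m)!$, this is the upwind-biased difference with Lax–Friedrichs splitting. We integrate $h\dot V_j=-(\tilde F_j-\tilde F_{j-1})$ by an explicit Runge–Kutta method of order at least $k$. One step is conservative, and its flux $F^H$ is a linear combination of the values of $\tilde F$ at the stages.

- **(A1).** By (3), the substitution $V=T_UW$ turns this scheme into the same scheme for the flux $uW+cF(W)$. The parameters $u$ and $c$ are bounded.
- **(A2).** On smooth profiles, $h^{-1}(\tilde F_j-\tilde F_{j-1})=\partial_xF(V)+O(h^k)$, together with all derivatives in $x$. The order conditions of the Runge–Kutta method then give the local error $O(h^{k+1})$.
- **(A3).** Let $i\mathsf d(\xi)$ be the symbol of $\mathsf D$. The amplification factor is $\mathsf R(z)$, where $\mathsf R(z)=e^z+O(|z|^{2m})$ is the stability polynomial and
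$$
z=-\lambda\big(is\,\mathsf d(\xi)+\mu\,(2\sin(\xi/2))^{2m}\big).
$$
Since $|z|\le C\lambda|\xi|$, we get
$$
1-|g|^2=1-e^{2\operatorname{Re}z}+O(\lambda^{2m}\xi^{2m}).
$$
This is comparable to $\lambda\xi^{2m}$ for small $\lambda$.

Admissible fluxes thus exist for every odd order $k\ge3$.

Consider finally the componentwise WENO flux of Jiang and Shu [12], with the same splitting and a fixed regularisation parameter $\varepsilon>0$. It equals the above flux for $m=3$ plus a correction. The correction is a sum of products of two factors: the deviation of a nonlinear weight from its linear value, and the difference of two third order candidate fluxes.

The first factor is a smooth function of the quadratic smoothness indicators and vanishes with them. The correction is therefore cubic at constant states, so (A3) is unchanged. On smooth profiles it is $O(h^5)$ together with its derivatives in $x$, so (A2) is unchanged. After the substitution $V=T_UW$, it is $O(\rho^3)$ in every $\mathscr C^i$ norm. Since $|T_U^{-1}|\le C\rho^{-1-\alpha}$, condition (A1) holds when $\alpha\le2$, that is, when $\gamma\le5$.
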